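\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bp}{\mathbf p}
\newcommand{\bI}{\mathbf I}
\newcommand{\tL}{\widetilde\Lambda_\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}{\mathbf{pos}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Classification of domains of discontinuity]{Anosov representations on arbitrary homogeneous spaces: classification of domains of discontinuity}
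\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary closed subgroup $H$ of a semisimple Lie group $G$, we determine which ideals of relative positions give domains of discontinuity in $G/H$ for all $\theta$-Anosov representations. This removes the finiteness hypothesis from a theorem of Carvajales--Stecker and replaces their sufficient conditions by a necessary and sufficient one. For Zariski dense Borel Anosov representations, and for some others, the same construction on a finite cover of the flag manifold gives every maximal domain, unless the limit cone is tangent to $H$. This exception is unavoidable: we determine the symmetric spaces in which a Zariski dense Borel Anosov representation can have uncountably many maximal domains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a semisimple Lie group and $X=G/H$ a homogeneous space. A \emph{domain of discontinuity} for a discrete subgroup of $G$ is an invariant open subset of $X$, possibly empty, on which the action is proper. Its quotient is an orbifold locally modelled on $X$. This paper is about constructing such domains for Anosov representations \cite{Lab,GW}, and about deciding whether all of them have been found.

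Both problems were first studied for flag manifolds. Following Guichard--Wienhard \cite{GW}, Kapovich--Leeb--Porti \cite{KLP} attached a domain to every \emph{fat ideal} of the Bruhat order. Stecker--Treib \cite{ST} extended this to oriented flags. Stecker \cite{Ste} proved that all maximal domains in flag manifolds come from fat ideals when the representation is Anosov with respect to the set $\Delta$ of all simple roots. See Cano--L\'opez-Flores--Seade--Shaw \cite{CLSS} for recent work on more general groups acting on flag manifolds. For other spaces, properness on the whole of $X$ is decided by the criterion of Benoist \cite{Ben96} and Kobayashi \cite{Kob}, which was applied to Anosov representations in \cite{GGKW}. Domains in certain spaces carrying a flow were constructed by Delarue--Monclair--Sanders \cite{DMS}.

The work closest to ours is that of Carvajales--Stecker \cite{CS}. Assuming that $H$ has finitely many orbits on the relevant flag manifold, they give two sufficient conditions for an ideal to define a domain of discontinuity \cite[Theorems 1.4 and 1.5]{CS}. For Zariski dense $\Delta$-Anosov representations, they obtain all maximal domains in this way under three assumptions \cite[Theorem 1.6]{CS}: $H$ is symmetric, it contains the compact part $M$ of the centralizer of a Cartan subspace, and its Cartan projection meets the interior of the limit cone.

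We treat every closed subgroup $H$. Here is one consequence.

\begin{cor}[See Subsection \ref{ss:symmax}]\label{cor:intro}
Let $G$ be simple and not locally isomorphic to $\SO(2n,2n)$ or $\SO(4n,\mathbb C)$, and let $X$ be any pseudo-Riemannian symmetric space of $G$. Every Zariski dense $\Delta$-Anosov representation into $G$ has finitely many maximal domains of discontinuity in $X$. Each is defined by an ideal of relative positions with respect to a lift of the limit set to a finite cover of the flag manifold.
\end{cor}

The conclusion is false for the pseudo-Riemannian hyperbolic spaces $\mathbb H^{2n,2n-1}$, which are symmetric spaces of $\SO_0(2n,2n)$.

\subsection{Main results}

Let $\mu\colon G\to\fa^+$ be the Cartan projection and $\iota$ the opposition involution. Fix a non-empty set $\theta=\iota(\theta)\subset\Delta$, with parabolic subgroup $P$, and put
\[\cC_\theta:=\{u\in\fa^+:\alpha(u)>0\text{ for all }\alpha\in\theta\}.\]
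A $\theta$-Anosov representation $\rho\colon\Gamma\to G$ has a limit set $\Lambda^\theta_\rho\subset G/P$ and a limit cone $\cL_\rho\subset\cC_\theta\cup\{0\}$.

A \emph{relative position} is an $H$-orbit in $G/P$, and the position of a flag $\xi$ with respect to $x=gH$ is $\pos(\xi,x):=Hg^{-1}\xi$. An \emph{ideal} is a closed $H$-invariant set $\bI\subset G/P$. When there are finitely many positions, these are the ideals of \cite{CS}. An ideal defines the invariant open set
\begin{equation}\label{eq:omega}
\Omega^\bI_\rho:=\{x\in X:\pos(\xi,x)\not\subset\bI\text{ for every limit flag }\xi\}.
\end{equation}

If $\mu(h_n)$ goes to infinity in a direction of $\cC_\theta$, a subsequence of $(h_n)$ has an attracting and a repelling flag, which we call its \emph{poles}. For a cone $\cC\subset\cC_\theta\cup\{0\}$, let $R_\cC$ be the closure of the set of pairs of poles of sequences \emph{in $H$} with direction in $\cC$. We call an ideal \emph{$\cC$-fat} if it contains at least one member of each pair in $R_\cC$.

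\begin{thm}[See Section \ref{s:dod}]\label{thm:A}
Let $H<G$ be any closed subgroup and $\bI\subset G/P$ an ideal.
\begin{enumerate}
\item If $\rho$ is $\theta$-Anosov and $\bI$ is $\cL_\rho$-fat, then $\Omega^\bI_\rho$ is a domain of discontinuity.
\item The set $\Omega^\bI_\rho$ is a domain of discontinuity for every $\theta$-Anosov representation $\rho$ if and only if $\bI$ is $\cC_\theta$-fat.
\end{enumerate}
\end{thm}

Both kinds of ideals used in \cite{CS} are $\cC_\theta$-fat (Remark \ref{rem:compare}).

Suppose now that $\rho$ is Zariski dense. We call it \emph{saturated} if its limit set in the full flag manifold is the whole preimage of $\Lambda_\rho^\theta$. This is no condition when $\theta=\Delta$. It also holds, for instance, for convex projective bendings of hyperbolic manifolds (Example \ref{ex:bending}). The limit set of a saturated representation has a lift $\tL$ to a finite cover $G/Q$ of $G/P$ determined by $\rho$ (Subsection \ref{ss:lift}). The notions above make sense on this cover, and in the next three theorems they refer to $G/Q$ and $\tL$. We say that $\cL_\rho$ is \emph{tangent} to $H$ if $R_{\cL_\rho}\ne R_{\inte\cL_\rho}$.

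\begin{thm}[See Subsection \ref{ss:max}]\label{thm:B}
Let $\rho$ be a Zariski dense saturated $\theta$-Anosov representation, for instance a Zariski dense $\Delta$-Anosov one. Let $H$ be any closed subgroup to which $\cL_\rho$ is not tangent.
\begin{enumerate}
\item Two points $x,x'\in X$ are dynamically related if and only if there are $\xi,\xi'\in\tL$ with $\pos(\xi,x)\times\pos(\xi',x')\subset R_{\cL_\rho}$.
\item An invariant open set is a domain of discontinuity if and only if it is contained in $\Omega^\bI_\rho$ for some minimal $\cL_\rho$-fat ideal $\bI$. In particular, every maximal domain equals such an $\Omega_\rho^\bI$.
\end{enumerate}
\end{thm}

Say that a linear subspace of $\fa$ \emph{grazes} $\cL_\rho$ if it meets $\cL_\rho\setminus\{0\}$ but not $\inte\cL_\rho$. There is clearly no tangency when $G$ has real rank one. We show in Section \ref{s:pos} that there is none in the following cases either:
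\begin{itemize}
\item $X$ is a flag manifold or an oriented flag manifold;
\item $H$ is reductive and no Weyl translate of its Cartan subspace grazes $\cL_\rho$, which is automatic if $H$ has the same real rank as $G$;
\item $H$ is real algebraic and no rational subspace grazes $\cL_\rho$.
\end{itemize}

For reductive $H$ the answer is a finite list, even when there are infinitely many relative positions. There are finitely many compact \emph{active} positions, read off from the Weyl group and $\cL_\rho$, and an involution $\bp\mapsto\bp^*$ of these. An ideal is $\cL_\rho$-fat exactly when it contains $\bp$ or $\bp^*$ for each active $\bp$ (Proposition \ref{prop:red}). Let $s$ be the number of pairs $\{\bp,\bp^*\}$ with $\bp\neq\bp^*$. Call the limit set \emph{small} if the Hausdorff dimension of $\Lambda^\theta_\rho$ is less than the codimension of every active position.

\begin{thm}[See Subsection \ref{ss:redmax}]\label{thm:C}
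Let $H$ be reductive and let $\rho$ be a Zariski dense saturated $\theta$-Anosov representation.
\begin{enumerate}
\item If $\cL_\rho$ is not tangent to $H$, there are at most $2^s$ maximal domains of discontinuity. There are exactly $2^s$ if the limit set is small.
\item If $\theta=\Delta$ and the limit set is small, then the conclusion of Theorem \ref{thm:B}(2) holds if and only if $\cL_\rho$ is not tangent to $H$.
\end{enumerate}
\end{thm}

For symmetric spaces we determine when a finite classification holds with no assumption on the limit cone.

\begin{thm}[See Subsection \ref{ss:symmax}]\label{thm:D}
Let $X=G/H$ be a symmetric space.
\begin{enumerate}
\item If $\mu(H)$ lies in the walls of $\fa^+$, every $\Delta$-Anosov representation acts properly on $X$.
\item If $\mu(H)$ contains all $\iota$-fixed vectors of $\fa^+$, Theorems \ref{thm:B} and \ref{thm:C}(1) apply to every Zariski dense $\Delta$-Anosov representation.
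\item In all other cases, some Zariski dense $\Delta$-Anosov representation has uncountably many maximal domains of discontinuity in $X$.
\end{enumerate}
\end{thm}

Item (1) is known \cite[Corollary 1.9]{GGKW} and is listed to complete the trichotomy.

\subsection{Outline of the proof}

A dynamical relation between $gH$ and $g'H$ amounts to an equation $\rho(\gamma_n)=g_nh_ng_n'^{-1}$ with $h_n\in H$, $g_n\to g$ and $g_n'\to g'$. The Benoist--Kobayashi criterion compares the Cartan projections of the two sides. We compare their poles as well, which gives Theorem \ref{thm:A}(1).

For the converses we start from $(h_n)$ and look for a sequence in $\rho(\Gamma)$ with the same Cartan part. For Theorem \ref{thm:A}(2) we build a Schottky group containing one up to bounded error, and then absorb the error. For Theorem \ref{thm:B} the error must tend to zero, including its component in $M$. We obtain this from the topological mixing theorem of Chow--Sarkar \cite{ChS}. What remains of $M$ is a finite group, which is the deck group of $G/Q\to G/P$. The use of finite covers to enlarge domains was suggested in \cite[Remark 7.3]{CS}, after \cite{ST}. The passage from dynamical relations to ideals follows \cite{Ste,CS}.

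\subsection{Final remarks and future directions}

We do not classify maximal domains in the tangent case, and Theorem \ref{thm:D}(3) shows that no finite list can do so in general. Nor do we classify them for non-saturated representations, where the Levi part of the dynamics studied in \cite{CLSS} should matter. The questions of \cite{CS} on compactness and topology of the quotients are not addressed.

\subsection{Organization of the paper}

Section \ref{s:cartan} introduces poles, and Section \ref{s:pos} studies $R_\cC$ and tangency. In Section \ref{s:anosov} we lift the limit set and find sequences with prescribed poles. Theorem \ref{thm:A} is proved in Section \ref{s:dod}. Section \ref{s:max} contains the remaining proofs and some examples.

\section{Cartan decomposition of divergent sequences}\label{s:cartan}

\subsection{Notation}

Throughout, $G$ is a connected linear semisimple Lie group without compact factors, $H$ is a closed subgroup, and $o=H\in X$. Fix a Cartan involution $\tau$, with decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and maximal compact subgroup $K$. Fix a Cartan subspace $\fa\subset\mathfrak p$, a closed chamber $\fa^+$, and the minimal parabolic subgroup $B=MAN$ given by the positive roots. Let $\widehat W=N_K(\fa)$ and let $w_0$ be the longest element of the Weyl group $\widehat W/M$, so that $\iota=-w_0$. We have
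\begin{equation}\label{eq:mu}
\mu(g^{-1})=\iota\mu(g),\qquad \|\mu(fgf')-\mu(g)\|\le\|\mu(f)\|+\|\mu(f')\|.
\end{equation}
Write $P=LN_\theta$ and $P^-=LN_\theta^-$ for the Levi decompositions of $P$ and of its opposite. Recall that $P=MP^\circ$ and that $M/M^\circ$ is finite abelian.

Statements about sequences are meant for large $n$. The symbol $\eps_n$ stands for a sequence in $G$ tending to $1$, which may change at each occurrence. A sequence $v_n\in\fa^+$ has \emph{direction} $u\ne0$ if $\|v_n\|\to\infty$ and $v_n/\|v_n\|\to u/\|u\|$. If $u\in\cC_\theta$, conjugation by $e^{-v_n}$ contracts $N_\theta$ to $1$, locally uniformly, and conjugation by $e^{v_n}$ does the same to $N^-_\theta$.

\subsection{Oriented flags and poles}

As in \cite{ST}, we consider pairs $(Q,\omega)$ where $P^\circ\subset Q\subset P$ is a subgroup and $\omega\in\widehat W$ represents $w_0$, normalizes $Q\cap M$ and satisfies $\omega^2\in Q$. We call such a pair an \emph{orientation type}. The unoriented case is $Q=P$, with any representative $\omega$. Since $\iota(\theta)=\theta$, the element $\omega$ normalizes $Q\cap L=(Q\cap M)L^\circ$. Hence $Q\omega Q=N_\theta\omega^{-1}Q$.

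\begin{dfn}
Let $v_n\in\fa^+$ have direction $u\in\cC_\theta$ and let $f,f'\in G$. We write $g_n\approx(f,v_n,f')$ if
\[g_n=f_n\,e^{v_n}\,\omega\,f_n'^{-1}\quad\text{with } f_n\to f\text{ and } f_n'\to f'.\]
We then call $u$ the \emph{direction} of $(g_n)$, and $(fQ,f'Q)$ a \emph{pair of poles}.
\end{dfn}

By \eqref{eq:mu}, $u$ is the direction of $\mu(g_n)$. Conversely, if $\mu(g_n)$ has a direction in $\cC_\theta$, the Cartan decomposition gives $g_n\approx(k,\mu(g_n),k')$ along a subsequence, with $k,k'\in K$.

\begin{lem}\label{lem:poles}
Suppose $g_n\approx(f,v_n,f')$.
\begin{enumerate}
\item For $m\in M$ we have $g_n\approx(fm,v_n,f'\omega^{-1}m\omega)$.
\item For $\nu,\nu'\in N_\theta$ we have $g_n\approx(f\nu,v_n,f'\nu')$.
\item For $\zeta\in f'Q\omega Q/Q$ we have $g_n\zeta\to fQ$.
\item Every pair of poles of $(g_n)$ equals $(fmQ,f'\omega^{-1}m\omega Q)$ for some $m\in M$.
\end{enumerate}
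\end{lem}

\begin{proof}
Item (1) holds because $M$ centralizes $A$. Note also that $g_n\approx(f,v_n,f')$ is equivalent to $g_n^{-1}\approx(f',\iota v_n,f\omega^2)$.

For (2), use the open cell $P^-N_\theta$ to write $(f\nu)^{-1}f_n=\eps_n\nu_n$, with $\nu_n\to\nu^{-1}$ in $N_\theta$. Then
\[f_ne^{v_n}=f\nu\,\eps_n\,e^{v_n}\,(e^{-v_n}\nu_ne^{v_n}),\]
and the last factor tends to $1$. Thus $f$ can be replaced by $f\nu$. Passing to inverses treats $f'$.

For (3), the points $\omega f_n'^{-1}\zeta$ converge in the open set $N_\theta^-Q/Q$. On this set $e^{v_n}$ converges locally uniformly to the constant $Q$.

For (4), suppose also $g_n\approx(\tilde f,\tilde v_n,\tilde f')$. By (3) in the unoriented case, $g_n^{-1}$ converges both to $f'P$ and to $\tilde f'P$ on dense open subsets of $G/P$. So $f'P=\tilde f'P$, and by (1) we may arrange that $f'Q=\tilde f'Q$. Now (3) gives $fQ=\tilde fQ$.
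\end{proof}

\section{Relative positions and fat ideals}\label{s:pos}

\subsection{Definition and first properties}

Fix an orientation type. Relative positions are $H$-orbits in $G/Q$, with $\pos(\xi,go)=Hg^{-1}\xi$, and ideals are closed $H$-invariant subsets of $G/Q$.

\begin{dfn}
For a cone $\cC\subset\cC_\theta\cup\{0\}$, let $R_\cC\subset(G/Q)^2$ be the closure of the set of all pairs of poles of sequences in $H$ with direction in $\cC$. An ideal $\bI$ is \emph{$\cC$-fat} if $\eta\in\bI$ or $\eta'\in\bI$ for every $(\eta,\eta')\in R_\cC$. A closed convex cone $\cL\subset\cC_\theta\cup\{0\}$ with non-empty interior is \emph{tangent} to $H$ if $R_\cL\neq R_{\inte\cL}$.
\end{dfn}

In this section $\cL$ always denotes such a cone. The set $R_\cC$ is invariant under $H\times H$. As ideals are closed, fatness can be tested on actual pairs of poles. The intersection of a chain of $\cC$-fat ideals is $\cC$-fat, so every $\cC$-fat ideal contains a minimal one.

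\begin{ex}
If $H\supset AN$, no cone is tangent to $H$. Indeed, let $(\eta,\eta')$ be a pair of poles of $h_n\in H$. By the Bruhat decomposition, $\eta'=hw\omega Q$ with $h\in H$ and $w\in\widehat W$. Lemma \ref{lem:poles}(3) gives $\eta=\lim h_nhwQ$. So $(\eta,\eta')$ is in the closure of the $H\times H$-orbit of $(wQ,w\omega Q)$. The latter is a pair of poles of $we^{nu}w^{-1}\in H$ for any $u\in\inte\cL$.
\end{ex}

\subsection{Reductive subgroups}

We call $H$ \emph{reductive} if it has finitely many components and is preserved by a Cartan involution. After moving the basepoint, $\tau(H)=H$ and $\fa_H:=\fa\cap\fh$ is maximal abelian in $\fh\cap\mathfrak p$. Then $H=K_H\exp(\fa_H)K_H$, where $K_H=K\cap H$. For $w\in\widehat W$ put
\[V_w:=w^{-1}\fa_H=\fa\cap\Ad(w^{-1})\fh,\qquad \bp_w:=HwQ/Q.\]
Thus $\mu(H)=\fa^+\cap\bigcup_wV_w$ and $V_{w\omega}=\iota V_w$. A position is \emph{$\cC$-active} if it equals $\bp_w$ for some $w$ such that $V_w$ meets $\cC\setminus\{0\}$. There are finitely many, because $M^\circ\subset Q$.

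\begin{prop}\label{prop:red}
Let $H$ be reductive and let $\cC\subset\cC_\theta\cup\{0\}$ be an $\iota$-invariant cone. The $\cC$-active positions are compact, $\bp_w^*:=\bp_{w\omega}$ is a well defined involution of them, and
\[R_\cC=\bigcup_{\bp\ \cC\text{-active}}\bp\times\bp^*.\]
If $\theta=\Delta$, an active position $\bp_w$ determines $V_w$.
\end{prop}

\begin{proof}
Let $0\ne u\in V_w\cap\cC$. Choose an Iwasawa decomposition $H=K_HA_HN_H$ whose positive roots are non-negative on $wu$. The non-negative eigenspaces of $\operatorname{ad}u$ lie in the Lie algebra of $P$, so $A_HN_H\subset wP^\circ w^{-1}$. Hence $\bp_w=K_HwQ/Q$ is compact.

If $\bp_{w'}=\bp_w$, it follows that $w'=lwq$ with $l\in K_H$ and $q\in K\cap Q\subset L$. As $\omega^{-1}q\omega\in Q$, we get $\bp_{w'\omega}=\bp_{w\omega}$. This position is active since $\iota\cC=\cC$, and $*$ is an involution since $\omega^2\in Q$. If $\theta=\Delta$, then $q\in M$, and so $V_{w'}=V_w$.

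The sequence $we^{nu}w^{-1}\in H$ has poles $(wQ,w\omega Q)$, which proves one inclusion. Conversely, let $h_n\in H$ have direction in $\cC$. The Cartan decomposition of $H$ gives, along a subsequence,
\begin{equation}\label{eq:KAK}
h_n\approx(lw,v_n,l'w\omega)\quad\text{with } l,l'\in K_H,\ w\in\widehat W,\ v_n\in V_w.
\end{equation}
Then $\bp_w$ is active. By Lemma \ref{lem:poles}(4), the other pairs of poles are obtained by replacing $w$ by $wm$ with $m\in M$, which does not change $V_w$. The union in the statement is closed, so it contains $R_\cC$.
\end{proof}

\begin{cor}\label{cor:graze}
Let $H$ be reductive and $\iota\cL=\cL$. The minimal $\cL$-fat ideals are the unions of one $\cL$-active position from each orbit of $*$. If no $V_w$ grazes $\cL$, then $\cL$ is not tangent to $H$. For $\theta=\Delta$ the converse holds too.\qed
\end{cor}

\begin{rem}\label{rem:compare}
Let $Q=P$. An ideal $\bI$ is fat in the sense of \cite{CS} if each flag outside $\bI$ is transverse to a flag of $\bI$. Let $(\eta,\eta')$ be poles of $h_n\in H$ with $\eta'\notin\bI$, and let $\zeta\in\bI$ be transverse to $\eta'$. Then $\eta=\lim h_n\zeta\in\bI$. So such an ideal is $\cC_\theta$-fat.

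The $w_0$-fat ideals of \cite{CS} contain $\bp$ or $w_0\cdot\bp$ for every closed position $\bp$. For reductive $H$, their involution agrees with $*$ on active positions, so these ideals are $\cC_\theta$-fat too. If $H$ has infinitely many components, the same follows from \cite[Theorem 1.5]{CS} and Theorem \ref{thm:A}(2).
\end{rem}

\subsection{Symmetric subgroups}

We call $H$ \emph{symmetric} if it is open in the fixed group of an involution $\sigma$ of $G$. We may assume $\sigma\tau=\tau\sigma$, and then $H$ is reductive. Suppose that $\mu(H)$ is not contained in the walls. After conjugating by $\widehat W$, there is a vector $u\in\fa_H\cap\inte\fa^+$. Its centralizer in $\mathfrak p$ is $\fa$. Hence $\sigma$ preserves $\fa$, $\fa^+$, $N$ and $N^-$, commutes with $\iota$, and has fixed space $\fa_H$ in $\fa$.

\begin{lem}\label{lem:sym}
In this situation, every $V_w$ which meets $\inte\fa^+$ equals $\fa_H$.
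\end{lem}

\begin{proof}
The space $V_w$ is the fixed space of the automorphism $w^{-1}\sigma w$ of the root system, which therefore preserves $\fa^+$. So the Weyl group element $w^{-1}\sigma w\sigma^{-1}$ preserves $\fa^+$ and is trivial.
\end{proof}

\subsection{Algebraic subgroups}

A subspace of $\fa$ is \emph{rational} if it is cut out by rational combinations of roots. The next argument is in the spirit of the theory of logarithmic limit sets, see \cite{Ale}.

\begin{prop}
Let $H$ be semialgebraic, for instance real algebraic. If no rational subspace grazes $\cL$, then $\cL$ is not tangent to $H$.
\end{prop}

\begin{proof}
Let $h_n\approx(p,v_n,p')$ be a sequence in $H$ with direction $u\in\cL$. Take compact semialgebraic neighbourhoods $U$ of $p$ and $U'$ of $p'$. The set
\[S:=\{a\in\exp\fa^+: Ua\omega U'^{-1}\cap H\ne\emptyset\}\]
is semialgebraic and contains $e^{v_n}$. Let $V$ be the smallest rational subspace containing $u$. It meets $\inte\cL$, and by convexity it does so arbitrarily close to $u$. We will show that every vector of $V$ close to $u$ is the direction of a sequence in $\log S$. Then $R_{\inte\cL}$ meets $UQ/Q\times U'Q/Q$, and shrinking $U$ and $U'$ finishes the proof.

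Choose rational coordinates on $\fa$ in which $V=\R^k\times\{0\}$, and exponentiate them to coordinates $(y,z)$ on $A$. The $k$ coordinates of $u$ in $V$ are linearly independent over $\mathbb Q$. Call a \emph{tail} any set
\[\exp\{v\in\R^k:\|v\|>T,\ \angle(v,u)<1/T\}.\]
On a small enough tail, a given non-zero polynomial in $y$ is within a factor $2$ of one of its terms. Hence every semialgebraic subset of $\R_{>0}^k$ contains a tail or is disjoint from one. Write $e^{v_n}=(y_n,z_n)$. Since $y_n$ enters every tail, the projection of $S$ contains a tail.

On this projection define the semialgebraic function
\[F(y):=\inf\Big\{1+\sum_j(z_j+z_j^{-1}):(y,z)\in S\Big\},\]
where $z_j$ are the coordinates of $z$. It satisfies a non-trivial polynomial equation $\sum_ic_i(y)F(y)^i=0$. At each point the two largest terms are comparable in absolute value. So a tail is covered by finitely many semialgebraic sets $\{C^{-1}y^m\le F(y)\le Cy^m\}$ with $m\in\mathbb Q^k$, and one of them contains a tail. Since $\log F(y_n)=o(\|v_n\|)$, its exponent satisfies $\langle m,u\rangle=0$, so $m=0$. Thus $F$ is bounded on a tail, which gives the required sequences.
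\end{proof}

\section{Discrete subgroups and Anosov representations}\label{s:anosov}

\subsection{Anosov representations}\label{ss:anosov}

Let $\Gamma$ be a non-elementary word hyperbolic group. A representation $\rho\colon\Gamma\to G$ is \emph{$\theta$-Anosov} if there are $c,C>0$ with $\alpha(\mu(\rho(\gamma)))\ge c|\gamma|-C$ for all $\gamma\in\Gamma$ and $\alpha\in\theta$. The limit cone $\cL_\rho$ consists of $0$ and the directions of sequences in $\mu(\rho(\Gamma))$. It is closed, $\iota$-invariant and contained in $\cC_\theta\cup\{0\}$. The limit set $\Lambda_\rho^\theta\subset G/P$ is the set of poles of sequences in $\rho(\Gamma)$. It is compact and minimal, and its points are pairwise transverse \cite{GW,GGKW}.

If $\rho$ is Zariski dense, we use the following results of Benoist \cite{Ben97}. The cone $\cL_\rho$ is convex with non-empty interior, it is the closed cone spanned by the Jordan projections $\lambda(\rho(\gamma))$, and $\mu(\rho(\Gamma))$ lies in a bounded neighbourhood of it. There is a unique minimal closed invariant set $\Lambda_\rho^\Delta\subset G/B$, and every flag of $G/B$ is transverse to one of its points.

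We also need two standard facts about Schottky groups. Let $c_1,\dots,c_k\in G$ be proximal on $G/P$, with their $2k$ attracting and repelling flags pairwise transverse.
\begin{itemize}
\item[(S1)] For large $T$, the $c_i^T$ freely generate a $\theta$-Anosov group, whose limit set lies in any prescribed neighbourhood of these flags \cite{KLPMorse}, \cite[Appendix A]{CLS}.
\item[(S2)] If $\theta=\Delta$, there are $C$ and $T_0$ such that
\[\Big\|\mu(c_{i_1}^{n_1}\cdots c_{i_\ell}^{n_\ell})-\sum_j\lambda(c_{i_j}^{n_j})\Big\|\le C\ell\]
whenever $i_j\ne i_{j+1}$ and $|n_j|\ge T_0$ for all $j$ \cite{Ben96,Ben97}.
\end{itemize}

\subsection{The oriented limit set}\label{ss:lift}

For the rest of this section $\rho$ is Zariski dense, $\theta$-Anosov and saturated. The set $\mathcal E:=\{g\in G:gB\in\Lambda_\rho^\Delta\}$ is the disjoint union of finitely many minimal closed sets invariant under $\rho(\Gamma)$ on the left and $B^\circ$ on the right. The group $M$ permutes them transitively; see Guivarc'h--Raugi \cite{GR}. Fix one of them, $E$, and put
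\[E_0:=\{g\in E: gw_0B\in\Lambda_\rho^\Delta\}.\]
The flags transverse to $gB$ form the set $gNw_0B/B$, so $E=E_0N$.

The following is topological mixing of directional flows, written in terms of sequences. It holds for all Zariski dense discrete subgroups.

\begin{thm}[Chow--Sarkar {\cite[Section 8]{ChS}}, see {\cite[Theorem 4.1]{LO}}]\label{thm:mix}
Let $u\in\inte\cL_\rho$, $g,g'\in E_0$ and $t_n\to+\infty$. There are $\gamma_n\in\Gamma$ with $\rho(\gamma_n)=g\,\eps_n\,e^{t_nu}\,\eps_n\,g'^{-1}$.
\end{thm}

Saturation means that $\mathcal EP=\mathcal E$. Since $E$ is open and closed in $\mathcal E$, it is $P^\circ$-invariant. We set
\[Q:=\{p\in P:Ep=E\},\qquad \tL:=E/Q\subset G/Q.\]
The set $\tL$ is compact and invariant, and projects bijectively onto $\Lambda_\rho^\theta$.

\begin{lem}
There is a representative $\omega\in\widehat W$ of $w_0$ with $E_0\omega=E_0$. The pair $(Q,\omega)$ is an orientation type.
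\end{lem}

\begin{proof}
Fix $g\in E_0$ and choose $\omega$ with $g\omega\in E$. Given $g'\in E_0$, take $\gamma_n$ as in Theorem \ref{thm:mix}. The elements $e^{-t_nu}$ contract the open set $N\omega B^\circ/B^\circ$ to $\omega B^\circ$, so $\rho(\gamma_n)^{-1}g\omega B^\circ\to g'\omega B^\circ$. Hence $g'\omega\in E$, and in fact $g'\omega\in E_0$. This shows that $E_0\omega^2\subset E_0\omega\subset E_0$.

For $m\in M$, the set $E_0m$ equals $E_0$ if $m\in Q$, and is disjoint from $E_0$ otherwise. Therefore $\omega^2\in Q$, both inclusions are equalities, and $\omega$ normalizes $Q\cap M$.
\end{proof}

We always use this orientation type together with $\tL$.

\subsection{Sequences with prescribed poles}

\begin{lem}\label{lem:polesgamma}
If $\rho(\gamma_n)\approx(f,v_n,f')$, there is $m\in M$ such that both $fm$ and $f'\omega^{-1}m\omega$ belong to $E$.
\end{lem}

\begin{proof}
We have $f'P\in\Lambda_\rho^\theta$, so $f'\in\mathcal E=EM$ by saturation. By Lemma \ref{lem:poles}(1) we may assume $f'\in E$. Choose $\nu\in N$ with $f'\nu\in E_0$. Then $\zeta:=f'\nu\omega Q$ lies in $\tL$, and $\rho(\gamma_n)\zeta\to fQ$ by Lemma \ref{lem:poles}(3). So $f\in E$.
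\end{proof}

In interior directions this is the only constraint.

\begin{prop}\label{prop:shadow}
Let $f,f'\in E$ and let $v_n$ have direction $u\in\inte\cL_\rho$. There are $\gamma_n\in\Gamma$ with $\rho(\gamma_n)\approx(f,v_n,f')$.
\end{prop}

\begin{proof}
As $u$ is regular, Lemma \ref{lem:poles}(2) applies with $N$ in place of $N_\theta$. We may thus assume $f,f'\in E_0$, and then $f'\omega^{-1}\in E_0$.

Choose a basis $u_1,\dots,u_r\in\inte\cL_\rho$ of $\fa$ in which $u$ has positive coordinates. Then $v_n=\sum_it_{n,i}u_i$ with every $t_{n,i}\to+\infty$. Apply Theorem \ref{thm:mix} to $t_{n,i}u_i$, with the pair $(f,f)$ for $i<r$ and the pair $(f,f'\omega^{-1})$ for $i=r$. The product of the resulting elements is
\[\rho(\gamma_n)=f\,\eps_n\,e^{t_{n,1}u_1}\,\eps_n\cdots\eps_n\,e^{t_{n,r}u_r}\,\eps_n\,\omega f'^{-1}.\]
It remains to move the errors to the two ends. Let $a_n,b_n\in A$ be such that all simple roots tend to $+\infty$ on their logarithms. Write $\eps_n=\nu_n^-z_n\nu_n^+$ in the open cell $N^-(MA)N$, with all three factors tending to $1$. Then
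\[a_n\eps_nb_n=(a_n\nu_n^-a_n^{-1})z_n\cdot a_nb_n\cdot(b_n^{-1}\nu_n^+b_n),\]
and the outer factors tend to $1$. Using this $r-1$ times proves the claim.
\end{proof}

\section{Domains of discontinuity}\label{s:dod}

Points $x,x'\in X$, possibly equal, are \emph{dynamically related} if there are $x_n\to x'$ and $\gamma_n\to\infty$ with $\rho(\gamma_n)x_n\to x$. This relation is closed, symmetric and $\Gamma\times\Gamma$-invariant. An invariant open set is a domain of discontinuity exactly when it contains no related pair. By Zorn's lemma, any open set without related pairs lies in a maximal domain of discontinuity.

The points $go$ and $g'o$ are related if and only if
\begin{equation}\label{eq:rel}
\rho(\gamma_n)=g_nh_ng_n'^{-1}\quad\text{for some }\gamma_n\to\infty,\ h_n\in H,\ g_n\to g,\ g_n'\to g'.
\end{equation}
Eliminating $e^{v_n}\omega$ gives the following.

\begin{lem}\label{lem:match}
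If $\rho(\gamma_n)\approx(f,v_n,f')$ and $h_n\approx(p,v_n,p')$ with $h_n\in H$, then $fp^{-1}o$ and $f'p'^{-1}o$ are dynamically related.\qed
\end{lem}

\subsection{Fatness is sufficient}

The next statement contains Theorem \ref{thm:A}(1). It applies in two settings. In the first, $\rho$ is any $\theta$-Anosov representation, $Q=P$ and $\Lambda=\Lambda_\rho^\theta$. In the second, $\rho$ is also Zariski dense and saturated, and $\Lambda=\tL$. In both, \eqref{eq:omega} reads
\[\Omega_\rho^\bI=\{go:g^{-1}\Lambda\cap\bI=\emptyset\},\]
which is invariant, and open because $\Lambda$ is compact.

\begin{thm}\label{thm:suff}
If $x$ and $x'$ are dynamically related, there are $\xi,\xi'\in\Lambda$ with $\pos(\xi,x)\times\pos(\xi',x')\subset R_{\cL_\rho}$. Hence $\Omega_\rho^\bI$ is a domain of discontinuity for every $\cL_\rho$-fat ideal $\bI$.
\end{thm}

\begin{proof}
Write $x=go$ and $x'=g'o$, and take sequences as in \eqref{eq:rel}. Along a subsequence, $\rho(\gamma_n)\approx(f,v_n,f')$ with direction in $\cL_\rho$. We can take $\xi:=fQ$ and $\xi':=f'Q$ in $\Lambda$, using Lemma \ref{lem:polesgamma} in the second setting. Then $h_n\approx(g^{-1}f,v_n,g'^{-1}f')$, so $(g^{-1}\xi,g'^{-1}\xi')\in R_{\cL_\rho}$. An $\cL_\rho$-fat ideal $\bI$ contains one of these two flags, so $x$ and $x'$ are not both in $\Omega_\rho^\bI$.
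\end{proof}

\subsection{Fatness is necessary}

A $\cC_\theta$-fat ideal is $\cL_\rho$-fat for every $\theta$-Anosov $\rho$. So the following completes the proof of Theorem \ref{thm:A}.

\begin{thm}
If the ideal $\bI\subset G/P$ is not $\cC_\theta$-fat, there is a $\theta$-Anosov representation $\rho$ of a free group which does not act properly on $\Omega_\rho^\bI$.
\end{thm}

\begin{proof}
There is a sequence $h_n\approx(p,v_n,p')$ in $H$, with direction $u\in\cC_\theta$, such that $pP,p'P\notin\bI$.

We first construct $\rho$. Choose $u_1,\dots,u_j\in\cC_\theta$, with $j\ge2$, spanning a convex cone $\mathcal D$ that contains a neighbourhood of $u$ in $\fa^+$. Take irreducible representations $\pi_\alpha$, $\alpha\in\Delta$, whose highest restricted weights $\chi_\alpha$ form a basis of $\fa^*$, with norms such that $\log\|\pi_\alpha(g)\|=\chi_\alpha(\mu(g))$. As $t\to+\infty$, the operators $e^{-t\chi_\alpha(u_i)}\pi_\alpha(e^{tu_i})$ converge to a projection $\Pi_{\alpha,i}$ which is the identity on the highest weight space. The conditions
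\begin{equation}\label{eq:generic}
\prod_{i=1}^j\pi_\alpha(g_i)\Pi_{\alpha,i}\pi_\alpha(g_i)^{-1}\ne0\qquad(\alpha\in\Delta)
\end{equation}
hold when all $g_i=1$. By analyticity they hold on a dense open subset of $G^j$. Choose $(g_i)$ in this set so that the $2j$ flags $g_iP$, $g_i\omega P$ are pairwise transverse, and choose a flag $\zeta$ transverse to all of them.

By (S1), for large $T$ the elements $b_i=g_ie^{Tu_i}g_i^{-1}$ define a $\theta$-Anosov representation $\rho$ of a free group, all of whose limit flags are transverse to $\zeta$. Write $\Lambda=\Lambda_\rho^\theta$. By \eqref{eq:generic}, the vector $\mu(b_1^{n_1}\cdots b_j^{n_j})-T\sum_in_iu_i$ converges as $\min_in_i\to+\infty$. Hence there is $D$ such that each point of $\mathcal D$ is within distance $D$ of $\mu(\rho(\Gamma))$.

We now find two related points. By transversality to $\zeta$, the set
\[S:=\{k\nu e^z: k\in K,\ \nu\in N_\theta,\ z\in\fa,\ \|z\|\le D,\ kP\in\Lambda,\ k\nu\omega P=\zeta\}\]
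is compact, and $S^{-1}\Lambda$ is a compact subset of $N_\theta^-P/P$. Let $y\in\fa$ satisfy $\alpha(y)=t$ for $\alpha\in\theta$ and $\alpha(y)=0$ for the other simple roots. Then $\iota y=y$. As $t\to\infty$, the set $e^yS^{-1}\Lambda$ shrinks to the point $P$. Fix $t$ so large that
\begin{equation}\label{eq:avoid}
pe^yS^{-1}\Lambda\ \text{ and }\ p'e^yS^{-1}\Lambda\ \text{ are disjoint from }\bI.
\end{equation}

The vectors $v_n-2y$ lie in $\fa^+$ and have direction $u$, so they lie in $\mathcal D$. Choose $\gamma_n$ with $\mu(\rho(\gamma_n))=v_n-2y+z_n$ and $\|z_n\|\le D$. Along a subsequence, $z_n\to z$ and
\[\rho(\gamma_n)\approx(ke^{z-y},v_n,k'e^{-y})\quad\text{with } k,k'\in K\text{ and } kP,k'P\in\Lambda.\]
By Lemma \ref{lem:poles}(2), $\rho(\gamma_n)\approx(f,v_n,f')$ for some $f,f'\in Se^{-y}$. The points $fp^{-1}o$ and $f'p'^{-1}o$ are dynamically related by Lemma \ref{lem:match}, and belong to $\Omega_\rho^\bI$ by \eqref{eq:avoid}.
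\end{proof}

\section{Maximality}\label{s:max}

From now on we work with the orientation type and the limit set $\tL$ of Subsection \ref{ss:lift}.

\subsection{Dynamical relations and maximal domains}\label{ss:max}

\begin{prop}\label{prop:conv}
Let $\rho$ be Zariski dense, $\theta$-Anosov and saturated, and let $H$ be any closed subgroup. If $\xi,\xi'\in\tL$ and $\pos(\xi,x)\times\pos(\xi',x')\subset R_{\inte\cL_\rho}$, then $x$ and $x'$ are dynamically related.
\end{prop}

\begin{proof}
Write $\xi=fQ$ and $\xi'=f'Q$ with $f,f'\in E$. Write $x=fp^{-1}o$ and $x'=f'p'^{-1}o$. The hypothesis says that $(pQ,p'Q)\in R_{\inte\cL_\rho}$. The dynamical relation is closed, so after perturbing $p$ and $p'$ we may assume that this is an actual pair of poles. That is, there are $h_n\in H$ and $q,q'\in Q$ such that $h_n\approx(pq,v_n,p'q')$, with direction in $\inte\cL_\rho$. Proposition \ref{prop:shadow} gives $\rho(\gamma_n)\approx(fq,v_n,f'q')$, and Lemma \ref{lem:match} concludes.
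\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Item (1) is the combination of Theorem \ref{thm:suff} and Proposition \ref{prop:conv}. The ``if'' part of (2) follows from Theorem \ref{thm:suff}.

Conversely, let $\Omega$ be a domain of discontinuity. The set
\[U:=\{g^{-1}\xi: go\in\Omega,\ \xi\in\tL\}\subset G/Q\]
is open and $H$-invariant, so its complement $\bI$ is an ideal, and $\Omega\subset\Omega_\rho^\bI$. By (1), a pair in $R_{\cL_\rho}\cap(U\times U)$ would give two related points of $\Omega$. Hence $\bI$ is $\cL_\rho$-fat. Replacing it by a minimal $\cL_\rho$-fat ideal inside it can only enlarge $\Omega^\bI_\rho$.
\end{proof}

\subsection{Reductive spaces}\label{ss:redmax}

Let $H$ and $\rho$ be as in Theorem \ref{thm:C}. ``Active'' now means $\cL_\rho$-active.

\begin{lem}\label{lem:small}
Suppose the limit set is small. Let $f\in E$ and $w\in\widehat W$. For almost every $\nu\in N_\theta$, the point $x=f\nu w^{-1}o$ satisfies $\pos(fQ,x)=\bp_w$, and no other point of $\tL$ is in active position with respect to $x$.
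\end{lem}

\begin{proof}
The equality holds for all $\nu$. The other points of $\tL$ project to flags transverse to $fP$. Write these as $fz\omega P$, where $z$ ranges over a set $Z\subset N_\theta$. Let $Y$ be the set of $y\in N_\theta$ such that $wy\omega P$ lies in the image of an active position. It is a finite union of submanifolds, each of codimension greater than the Hausdorff dimension of $Z$. So $ZY^{-1}$ has Hausdorff dimension less than $\dim N_\theta$ and is a null set. Any $\nu$ outside it works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) By Corollary \ref{cor:graze} there are $2^s$ minimal $\cL_\rho$-fat ideals, so Theorem \ref{thm:B} gives the upper bound. If $\bI\neq\bI'$ are two of them, some active position lies in $\bI'$ but not in $\bI$. When the limit set is small, Lemma \ref{lem:small} then gives a point of $\Omega^\bI_\rho\setminus\Omega_\rho^{\bI'}$. So these $2^s$ domains are pairwise incomparable. Every domain lies in one of them, and therefore all are maximal.

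(2) One direction is Theorem \ref{thm:B}. Suppose that $\cL_\rho$ is tangent to $H$, so that some $V_w$ grazes it. Choose $\psi\in\fa^*$ vanishing on $V_w$ and positive on $\inte\cL_\rho$. Since $\mu(\rho(\Gamma))$ stays near $\cL_\rho$, there is $C$ with
\begin{equation}\label{eq:lower}
\psi(\mu(\rho(\gamma)))\ge-C\quad\text{for all }\gamma\in\Gamma.
\end{equation}
Take $y=\iota y\in\inte\cL_\rho$ with $2\psi(y)>C$, and take $k\in E\cap K$. Put $f=ke^{-y}\nu$, where $\nu\in N$ is given by Lemma \ref{lem:small} for $ke^{-y}$ and for both $w$ and $w\omega$. We claim that the set $\{fw^{-1}o,\ f(w\omega)^{-1}o\}$ contains no related pair.

Otherwise \eqref{eq:rel} holds with $g=fw_1^{-1}$ and $g'=fw_2^{-1}$, where $w_1,w_2\in\{w,w\omega\}$. Along a subsequence $(h_n)$ has direction in $\cL_\rho$. Write $h_n\approx(lw_3,v_n,l'w_3\omega)$ as in \eqref{eq:KAK}, with $v_n\in V_{w_3}$. Then
\[\rho(\gamma_n)\approx(fm,v_n,fm'),\quad\text{where } m=w_1^{-1}lw_3\text{ and } m'=w_2^{-1}l'w_3\omega\text{ lie in }K.\]
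By Lemma \ref{lem:polesgamma}, after multiplying $w_3$ on the right by an element of $M$ we have $fm,fm'\in E$. The limit flags $fmQ$ and $fm'Q$ are in the active positions $\bp_{w_3}$ and $\bp_{w_3}^*$ with respect to $go$ and $g'o$. By the choice of $\nu$, both equal $fQ$. Hence $m,m'\in K\cap Q\subset M$ and $\bp_{w_3}=\bp_{w_1}$. By Proposition \ref{prop:red}, $V_{w_3}$ is $V_w$ or $\iota V_w$.

Lemma \ref{lem:poles}(2) now gives $\rho(\gamma_n)\approx(kme^{-y},v_n,km'e^{-y})$, that is,
\[\rho(\gamma_n)=\eps_n\,km\,e^{v_n-2y}\,\omega(km')^{-1}\eps_n.\]
By \eqref{eq:mu}, $\mu(\rho(\gamma_n))=v_n-2y+o(1)$ and $\mu(\rho(\gamma_n^{-1}))=\iota v_n-2y+o(1)$. On one of these two sequences $\psi$ tends to $-2\psi(y)<-C$. This contradicts \eqref{eq:lower} and proves the claim.

As the dynamical relation is closed, the two points lie in a common domain of discontinuity. The limit flag $fQ$ is in positions $\bp_w$ and $\bp_w^*$ with respect to them. So this domain is not contained in $\Omega_\rho^\bI$ for any $\cL_\rho$-fat ideal $\bI$.
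\end{proof}

\subsection{Symmetric spaces}\label{ss:symmax}

\begin{proof}[Proof of Theorem \ref{thm:D}]
In case (1) the empty ideal is $\cC_\Delta$-fat, and Theorem \ref{thm:A} applies. In the other cases we are in the situation of Lemma \ref{lem:sym}.

In case (2), $\fa_H$ contains all $\iota$-fixed vectors. For $v\in\inte\cL_\rho$ we then have $v+\iota v\in\fa_H\cap\inte\cL_\rho$. By Lemma \ref{lem:sym} no $V_w$ grazes $\cL_\rho$, and by Corollary \ref{cor:graze} there is no tangency.

In case (3), since $\sigma$ and $\iota$ commute, there is a unit vector $z\in\fa$ with $\iota z=z$ and $\sigma z=-z$. The form $\psi:=\langle z,\cdot\rangle$ is $\iota$-invariant and vanishes on $\fa_H$. By Lemma \ref{lem:sym}, $\mu(H)$ lies in the union of $\ker\psi$ and the walls.

We construct a group which behaves near $o$ like a cyclic subgroup of $H$. Take $u\in\fa_H\cap\inte\fa^+$, and $y\in\inte\fa^+$ with $\psi(y)>0$. Put $c_1=e^u$ and $c_i=g_ie^yg_i^{-1}$ for $2\le i\le k$. For $k$ large and generic $g_i$, the vectors $\Ad(g_i)y$ span $\mathfrak g$, and the attracting and repelling flags of the $c_i$ are pairwise transverse. The group $\Gamma=\langle c_1^T,\dots,c_k^T\rangle$ is Zariski dense, because its Zariski closure contains each $g_ie^{\R y}g_i^{-1}$.

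Put $a=c_1^T$. In a reduced word outside $\langle a\rangle$, at least a third of the syllables are not powers of $a$. So for large $T$, (S2) shows that $\Gamma$ is free and that
\[\alpha(\mu(\gamma))\ge|\gamma|\quad(\alpha\in\Delta,\ \gamma\in\Gamma),\qquad \psi(\mu(\gamma))\ge1\quad(\gamma\notin\langle a\rangle).\]
Thus $\Gamma$ is $\Delta$-Anosov, and $\mu(\Gamma\setminus\langle a\rangle)$ is at positive distance from $\mu(H)$. By \eqref{eq:mu}, the point $o$ has an open neighbourhood $U$ with $\gamma U\cap U=\emptyset$ for all $\gamma\notin\langle a\rangle$.

The map $\phi(go):=g\sigma(g)^{-1}$ satisfies $\phi(ax)=a\phi(x)a^{-1}$. After shrinking $U$, we can write uniquely and continuously
\[\phi(x)=\nu^-(x)\,m(x)\,e^{b(x)}\,\nu^+(x)\in N^-MAN\qquad(x\in U).\]
Two related points $x,x'$ of $U$ are related through powers of $a$. So, up to exchanging them, $\nu^-(x)=1$, $\nu^+(x')=1$ and $b(x)=b(x')$. It follows that for each $r\in\R$ the open set
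\[U_r:=U\setminus\big(\{\nu^-=1,\ \psi(b)\ge r\}\cup\{\nu^+=1,\ \psi(b)\le r\}\big)\]
contains no related pair. It therefore lies in a maximal domain $\Omega_r$.

We show that $\Omega_r\ne\Omega_{r'}$ for $r<r'$ close to $0$. Since $\sigma$ permutes the simple roots non-trivially, there are $\nu\in N$ and $\bar\nu\in N^-$ close to $1$ and not fixed by $\sigma$. Take $t$ with $r<2t<r'$, and consider the points $x=e^{tz}\nu o$ and $x'=e^{tz}\bar\nu o$ of $U$. We have $b(x)=b(x')=2tz$, $\nu^+(x)\ne1$ and $\nu^-(x')\neq1$. Hence $x\in U_{r'}$ and $x'\in U_r$. On the other hand,
\[x_n:=e^{tz}\bar\nu(a^{-n}\nu a^n)o\to x'\quad\text{and}\quad a^nx_n=e^{tz}(a^n\bar\nu a^{-n})\nu o\to x.\]
So no domain of discontinuity contains both $U_r$ and $U_{r'}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Outside case (1) of Theorem \ref{thm:D}, $\sigma$ acts on $\fa$ as an automorphism of the connected Dynkin diagram of restricted roots. This automorphism is the identity or $\iota$, unless the diagram has type $D_{2n}$. That type occurs only for the excluded groups. So we are in case (2).
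\end{proof}

For $\mathbb H^{2n,2n-1}$ we have $\iota=\mathrm{id}$, and $\fa_H$ is a hyperplane containing regular vectors. So these spaces fall under case (3). The smallest one is three-dimensional anti-de Sitter space.

\subsection{Examples}

If $H$ is reductive and contains $M$, then $\bp_{wm}=\bp_w$ for all $m\in M$, and orientations play no role. This is the situation in \cite[Theorem 1.6]{CS} and in the first two examples.

\begin{ex}
Let $\rho$ be a Zariski dense Hitchin representation into $\SL_d(\R)$, $d\ge3$. By positivity \cite{FG}, its limit curve locally has monotone matrix entries in a unipotent chart. So it is rectifiable and has Hausdorff dimension $1$.

For $H=MA$, the space $X$ consists of pairs of transverse flags, and there are infinitely many relative positions. The active ones are the $d!$ coordinate flags, and $*$ fixes none of them. Hence there are exactly $2^{d!/2}$ maximal domains.

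For the space of splittings $\R^d=U^+\oplus U^-$ with $\dim U^+=p$, where $0<p<d$, the active positions have codimension $p(d-p)\ge2$. They are indexed by the $p$-element subsets of $\{1,\dots,d\}$, and $*$ is induced by $i\mapsto d+1-i$. There are exactly $2^s$ maximal domains, where $2s$ is the number of such subsets not preserved by this reversal.
\end{ex}

\begin{ex}\label{ex:bending}
Let $G=\SL_d(\R)$ with $d\ge4$, and $\theta=\{\alpha_1,\alpha_{d-1}\}$. Let $\rho$ be Zariski dense and $\theta$-Anosov, and suppose that its image contains a Zariski dense subgroup $\Gamma_0$ of $G_0=\SO_0(d-1,1)$. Bending a closed hyperbolic manifold along a totally geodesic hypersurface gives such representations \cite{JM,Ben00}.

Then $\rho$ is saturated. Indeed, place $G_0$ so that $G_0\cap P=M_0A_0N_0$ is its minimal parabolic subgroup, which is connected. The group $M_0=\SO(d-2)$ acts transitively on $P/B$, and $A_0N_0$ acts trivially. Take $g\in G_0$ such that $gP$ and $gw_0P$ are limit flags of $\Gamma_0$, and take $\zeta\in P/B$ with $g\zeta\in\Lambda_\rho^\Delta$. For each $m\in M_0$, Theorem \ref{thm:mix} for $\Gamma_0<G_0$ gives $\gamma_n\in\Gamma_0$ with $\gamma_ngA_0N_0\to gmA_0N_0$. Hence $gm\zeta\in\Lambda_\rho^\Delta$. So $\Lambda^\Delta_\rho$ contains one fibre over $\Lambda_\rho^\theta$, and by minimality it contains all of them.

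On the space of splittings we now have $s=1$. Every domain of discontinuity for $\rho$ therefore lies in one of the two domains attached to minimal ideals in \cite[Example 6.9]{CS}.
\end{ex}

\begin{ex}
Let $\rho$ be a Zariski dense Hitchin representation into $\SL_3(\R)$. It preserves a properly convex cone $C\subset\R^3$. The space $G/B^\circ$ consists of pairs $(v,\varphi)$ of a non-zero vector and covector with $\varphi(v)=0$, up to positive scalars. The pairs with $v\in\partial C$ and $\varphi|_C\ge0$ form an invariant lift of the limit set, so $Q=B^\circ$. Distinct points of this lift pair positively, so $\omega$ exchanges $e_1$ and $e_3$ and negates $e_2$.

Let $H=\SO_0(2,1)$ preserve the form $2x_1x_3-x_2^2$. It contains $\omega$, and $X$ is the space of round convex cones $C_x$. There are four active positions $\bp_{\epsilon\delta}$, with $\epsilon,\delta=\pm$, given by $\epsilon v\in\partial C_x$ and $\delta\varphi|_{C_x}\ge0$. They are represented by $\mathrm{diag}(\epsilon,\epsilon\delta,\delta)$, so $\bp_{\epsilon\delta}^*=\bp_{\delta\epsilon}$. They have codimension $2$, and hence there are exactly two maximal domains. Both are strictly larger than the domain given by \cite{CS}, which consists of the cones whose conic is nowhere tangent to the limit curve.

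For $H=\SO(2,1)$, where $X$ is the space of conics, the positions $\bp_{+-}$ and $\bp_{-+}$ merge. So the conics nowhere tangent to the limit curve form the unique maximal domain. Neither of these two groups $H$ contains $M$.
\end{ex}

\end{document}
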